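# Aharonov's Weak Value without Additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morita, Sasaki and Tsutsui showed that a bounded additive complex measure consistent with two quantum states is a combination of the weak value and its conjugate. We show that the weak value emerges without additivity. In dimension $d\ge3$, every continuous function on projections that ignores the outcomes excluded by either state is a function of the weak value. The result extends to degenerate selections and to contextual functions of whole measurements, with optimal conditions on the dimension. For two pure states and $d\ge4$, we classify the consistent functions on projections with no regularity assumption. It follows that measures with interference of order at most $k$ are polynomials of degree at most $k$ in the weak value and its conjugate. The case $k=1$ is the earlier theorem, and $k=2$ contains the Aharonov–Bergmann–Lebowitz rule.

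## Introduction

A system preselected in $\psi$ and postselected in $\phi$ assigns to a projection $P$ the weak value [1]

$$w(P)=\frac{\langle\phi|P|\psi\rangle}{\langle\phi|\psi\rangle}.\tag{1}$$

This quantity grew out of the time-symmetric description of measurement [2], and it is now used in metrology and in the study of quasiprobabilities [3].

Morita, Sasaki and Tsutsui [4] gave a probabilistic reason for the form (1). Take two distinct, nonorthogonal states in finite dimension $d\ge3$. They proved that a normalized, bounded, additive complex measure vanishing on the orthogonal complements of both states equals

$$\alpha\,w(P)+(1-\alpha)\,\overline{w(P)},\qquad\alpha\in\mathbb C.\tag{2}$$

Additivity is a strong hypothesis here. Through Gleason's theorem [5] it makes the measure linear before the two states enter. It also excludes much of what is observed in postselected experiments, such as the weight $|w(P)|^2$ of a strong measurement.

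We remove this hypothesis and keep only one consequence of the assumptions of [4]: adding an impossible alternative to a proposition does not change the value assigned to it. For one state this condition is far too weak to give Born's rule. For two states it forces every continuous assignment to be a function of (1). We then show how far continuity, purity of the states and noncontextuality can each be dropped.

The weak value has also been characterized through context-dependent values [6], limits of conditioned averages [7], and quasiprobabilities and best estimators [8]. Recently Spriet *et al.* [9] obtained it from the rules of conditional expectation and used this to single out the Kirkwood–Dirac distribution. All these arguments use linearity in the observable or the Born expectation, and ours assumes neither. Our basic relation for a single state is Ozawa's state-dependent equality of observables [10]. What is new is the determination of the relation that two such equalities generate. The main proof borrows two classical ideas from spectral factorization [11], namely moving zeros out of the unit disc and the uniqueness of the factor with no zeros there.

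We first describe the condition for single states and then prove the theorem for double states. After that we treat discontinuous assignments, measurements with many outcomes, and higher-order interference.

## Consistent Assignments for Single States

Let $\mathcal H$ be a complex Hilbert space of dimension $d$, possibly infinite, and let $\mathcal P(\mathcal H)$ be its set of projections. We write $\Pi_S$ for the projection onto a closed subspace $S$, $P_x$ for the projection onto $\mathbb Cx$, and $P^\perp=1-P$.

An *assignment* is any map $\nu$ from $\mathcal P(\mathcal H)$ to a set $X$. When we call it continuous, $X$ is a Hausdorff space and $\mathcal P(\mathcal H)$ has the norm topology. We say that $\nu$ is *consistent with $S$* if

$$\nu(P+Q)=\nu(P)\quad\text{whenever } PQ=0\text{ and }Q\Pi_S=0.\tag{3}$$

One may think of $S$ as the support of a state, so that $Q$ is impossible in that state. Consistency with a vector $\psi$ means consistency with $\mathbb C\psi$. For an additive measure, (3) reduces to the condition $\nu(Q)=0$ used in [4].

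Condition (3) is equivalent to

$$P\Pi_S=P'\Pi_S\ \Longrightarrow\ \nu(P)=\nu(P').\tag{4}$$

Indeed, let $P_0$ project onto the closure of $PS$. Then $P-P_0$ is a projection annihilating $S$, so (3) gives $\nu(P)=\nu(P_0)$, and $P_0$ is determined by $P\Pi_S$. The converse is immediate.

Thus every function of the vector $P\psi$ is consistent with $\psi$. A single state does not single out the number $\langle\psi|P|\psi\rangle$.

## Consistent Assignments for Double States

Now take two subspaces $S$ and $T$, describing the preselection and the postselection. Unitary evolution is included by transporting both to the time of measurement. The matrix of transition amplitudes $\Pi_TP\Pi_S$ is consistent with both subspaces. It turns out to determine every other continuous assignment with this property.

**Theorem 1.** *Let $S$ and $T$ be nonzero closed subspaces, at least one of finite dimension, with*

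$$S\cap T=\{0\},\qquad S+T\ne\mathcal H.\tag{5}$$

*If a continuous assignment $\nu$ is consistent with $S$ and $T$, then $\nu(P)$ depends only on $\Pi_TP\Pi_S$.*

**Proof.** The subspace $S+T$ is closed, so there is a unit vector $e$ orthogonal to it.

We first reduce to finite dimension. The statement is symmetric in $S$ and $T$, so assume $\dim S<\infty$. By (4), two projections $P,P'$ to be compared may be replaced by those onto $PS$ and $P'S$. Choose a finite-dimensional space $F$ containing $S$, $PS$, $P'S$, $e$ and a nonzero vector of $T$. The space $\Pi_TF+\Pi_T^\perp F$ contains $F$ and is invariant under $\Pi_T$. The restriction of $\nu$ to it satisfies the hypotheses for the pair $S,\Pi_TF$. We may therefore assume $d<\infty$.

Put $K=S+T$, $Z=K^\perp$, $s=\dim S$ and $t=\dim T$. Write $P\approx P'$ if $\nu(P)=\nu(P')$ and $\Pi_TP\Pi_S=\Pi_TP'\Pi_S$. Each class is compact, so on it the function

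$$\Phi(P)=\operatorname{tr}P(\Pi_S-\Pi_T)$$

attains a minimum and a maximum.

*Step 1: the form of a minimizer.* We claim that a minimizer $P$ commutes with $\Pi_K$, and that $R=PK$ and $L=P^\perp K$ satisfy

$$\dim R=t,\qquad\dim L=s,\qquad R\cap T^\perp=L\cap S^\perp=\{0\}.\tag{6}$$

Adding to $P$ the projection onto $Z\cap\ker P$ gives another minimizer and does not affect the claim. So assume $Z\cap\ker P=\{0\}$.

If $x\in\ker P\cap S^\perp$ is a unit vector, then $P+P_x\approx P$, and $\Phi$ decreases by $\|\Pi_Tx\|^2$. Minimality forces $x\in Z$, which is excluded. Hence $\ker P\cap S^\perp=\{0\}$ and $\operatorname{rank}P\ge d-s$.

Likewise, removing a unit vector $x\in\operatorname{ran}P\cap T^\perp$ decreases $\Phi$ by $\|\Pi_Sx\|^2$. Hence $\operatorname{ran}P\cap T^\perp\subset Z$. On the other hand,

$$\dim(\operatorname{ran}P\cap T^\perp)\ge\operatorname{rank}P-t\ge d-s-t=\dim Z.$$

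Therefore $\operatorname{ran}P\cap T^\perp=Z$ and $\operatorname{rank}P=d-s$, which proves the claim.

The same holds for maximizers with $S$ and $T$ exchanged. In either case we may replace $P$ by $P\Pi_K$, and we do so below.

*Step 2: mirror images in dimension three.* Suppose that $d=3$ and that $S,T$ are spanned by unit vectors $\psi,\phi$. Let $v\in K$ be a unit vector for which $p=|\langle\psi|v\rangle|^2$ and $q=|\langle\phi|v\rangle|^2$ satisfy $p>q>0$. Put $a=\langle\phi|P_v|\psi\rangle$. For $\tau>0$ define $v_\tau\in K$ by

$$\langle\psi|v_\tau\rangle=\tau\langle\psi|v\rangle,\qquad\langle\phi|v_\tau\rangle=\tau^{-1}\langle\phi|v\rangle.$$

Up to phases, these are all the vectors $x\in K$ with $\langle\phi|x\rangle\langle x|\psi\rangle=a$. Inverting the Gram matrix of $\psi,\phi$ gives

$$\|v_\tau\|^2=1+\frac{(\tau^2-1)p+(\tau^{-2}-1)q}{1-|\langle\phi|\psi\rangle|^2}.$$

The norm equals one only for $\tau^2=1$ and $\tau^2=q/p$. Call the second unit vector $v'$, the *mirror image* of $v$. It has $p$ and $q$ exchanged.

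For $q/p<\tau^2<1$ we have $0<\|v_\tau\|<1$. Put $x=v_\tau+(1-\|v_\tau\|^2)^{1/2}e$. Then $P_x$ has amplitude $a$ and does not commute with $\Pi_K$. By Step 1, $\Phi$ is not constant on its class. The minimum and maximum are thus attained at two different rank-one projections in $K$ with amplitude $a$. These can only be $P_v$ and $P_{v'}$, so

$$\nu(P_v)=\nu(P_{v'}).\tag{7}$$

*Step 3: a minimizer has no zeros in the disc.* Return to general $S$ and $T$, and let $P\le\Pi_K$ be a minimizer. The space $M=K\cap T^\perp$ has dimension $s$. Define

$$u(z)=P^\perp+zP,\qquad D(z)=\Pi_Mu(z)|_S:\ S\to M.$$

We show that $D(z)$ is invertible for $|z|<1$. By (6), $P^\perp$ maps $S$ onto $L$ and $\Pi_M$ maps $L$ onto $M$. This settles $z=0$.

Suppose that $D(z)$ is singular with $0<|z|<1$. Then some nonzero $m\in M$ is orthogonal to $u(z)S$. Write $m=l+r$ with $l\in L$ and $r\in R$. We have

$$m=l+r\in T^\perp,\qquad m'=u(z)^\dagger m=l+\bar zr\in S^\perp,$$

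and (6) shows that $l$ and $r$ are both nonzero. In $K_0=\operatorname{span}\{l,r\}$ choose unit vectors $\psi\perp m'$ and $\phi\perp m$. They are linearly independent because $z\ne1$.

For projections $E$ on the three-dimensional space $K_0\oplus\mathbb Ce$, put

$$\hat E=P-P_r+E,\qquad\nu_0(E)=\big(\nu(\hat E),\ \Pi_T\hat E\Pi_S\big).$$

Within this space, $\psi^\perp=\operatorname{span}\{m',e\}\subset S^\perp$ and $\phi^\perp=\operatorname{span}\{m,e\}\subset T^\perp$. Hence $\nu_0$ is continuous and consistent with $\psi$ and $\phi$. For $v=r/\|r\|$ we find

$$p=\frac{\|l\|^2}{\|l\|^2+|z|^2\|r\|^2}\ >\ q=\frac{\|l\|^2}{\|l\|^2+\|r\|^2}\ >\ 0.$$

Applying (7) to $\nu_0$ gives $P-P_v+P_{v'}\approx P$.

The compressions of $\Pi_S$ and $\Pi_T$ to $K_0$ are $\sigma P_\psi$ and $\sigma'P_\phi$ with $\sigma,\sigma'\ge0$. Moreover $\sigma>0$, since otherwise $m\in K\cap Z$. Replacing $v$ by $v'$ therefore changes $\Phi$ by $(\sigma+\sigma')(q-p)<0$. This contradicts minimality.

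*Step 4: uniqueness.* Let $P,P'\le\Pi_K$ minimize $\Phi$ in their respective classes, and suppose $\Pi_TP\Pi_S=\Pi_TP'\Pi_S$. Define $u'$ and $D'$ from $P'$ as above. For $|z|=1$, both $u(z)$ and $u'(z)$ are unitary on $K=T\oplus M$. For $x\in S$, the vectors $u(z)x$ and $u'(z)x$ have the same component in $T$. Hence $\|D(z)x\|=\|D'(z)x\|$ on the unit circle.

The rational function $G(z)=D'(z)D(z)^{-1}$ is thus unitary at all but finitely many points of the circle, and so has no poles there. By Step 3 it has none in the disc. The same holds for $G^{-1}$. The maximum principle gives $\|G(z)\|\le1$ and $\|G(z)^{-1}\|\le1$, so $G(z)$ is unitary throughout the disc.

A holomorphic Hilbert-space-valued function of constant norm is constant, so $G$ is constant. Finally, $D(1)=D'(1)=\Pi_M|_S$ is invertible because $S\cap T=\{0\}$. Hence $G=1$ and $D=D'$.

The operators $P\Pi_S$ and $P'\Pi_S$ now agree in both their $M$ and $T$ components. By (4), $\nu(P)=\nu(P')$. Every class contains a minimizer, so there is only one class for each value of $\Pi_TP\Pi_S$. ∎

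Neither condition in (5) can be dropped. If a unit vector $\chi$ lies in $S\cap T$ and $e\perp S+T$, then $\nu(P)=P\chi$ is consistent. It separates $P_{\chi+e}$ from $P_{\chi-e}$, although their amplitudes agree. The Appendix shows that the conclusion also fails whenever $S\cap T=\{0\}$ and $S+T=\mathcal H$.

From now on, $\psi$ and $\phi$ are unit vectors with

$$c=\langle\phi|\psi\rangle,\quad0<|c|<1,\qquad K=\operatorname{span}\{\psi,\phi\},\quad Z=K^\perp.$$

"Consistent" will mean consistent with both vectors. Theorem 1 says that, for every $d\ge3$, a continuous consistent assignment has the form

$$\nu(P)=f(w(P)).\tag{8}$$

## Assignments without Continuity

With one more dimension, the limiting argument can be replaced by finitely many applications of (4). Call $P$ *exceptional* if it commutes with $\Pi_K$ and $w(P)\notin\{0,1\}$.

**Theorem 2.** *Let $d\ge4$. An assignment with values in any set is consistent if and only if it is a function of $w(P)$ on the nonexceptional projections and a function of $P\Pi_K$ on the exceptional ones.*

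**Proof.** Let $\sim$ be the equivalence relation generated by $P\psi=P'\psi$ and by $P\phi=P'\phi$. It preserves $w$, and we must determine its classes. Replacing each projection $P$ under comparison by the projection onto $PK$, we may assume $4\le d<\infty$. Let $U(Z)$ be the group of unitaries fixing $K$ pointwise. Conjugation by this group preserves $\sim$.

If $w(P)=0$, then $P\psi\perp\phi$, so $P\sim P_{P\psi}\sim0$. Taking complements shows that $w(P)=1$ implies $P\sim1$.

If $P$ is exceptional, then $P\psi$ and $P^\perp\psi$ span $K$. Any $P'$ with $P'\psi=P\psi$ fixes the first vector and annihilates the second, so $P'\Pi_K=P\Pi_K$. The same argument applies to $\phi$. The class of $P$ is therefore $\{P':P'\Pi_K=P\Pi_K\}$.

It remains to compare projections that do not commute with $\Pi_K$. Put $a=\langle\phi|P|\psi\rangle$, $p=\|P\psi\|^2$ and $q=\|P\phi\|^2$. Call $P$ *regular* if both $P$ and $P^\perp$ are injective on $K$. In terms of Gram determinants, this means

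$$pq>|a|^2,\qquad(1-p)(1-q)>|c-a|^2.\tag{9}$$

We first show that a noncommuting $P$ is equivalent to a regular projection. At least one of $P,P^\perp$ is injective on $K$, since otherwise $K$ is spanned by eigenvectors of $P$. If $P$ is not regular, we may assume by symmetry that $P^\perp$ is injective on $K$, that $PK$ is a line, and that $P\psi\neq0$. Replace $P$ by the projection onto that line.

The space $\ker P\cap\psi^\perp$ has dimension at least two. It is not orthogonal to $\phi$, because $P^\perp\psi$ and $P^\perp\phi$ are independent. It thus contains a unit vector $x$ with $\langle x|\phi\rangle$ nonzero and arbitrarily small. Passing to $P+P_x\sim P$ preserves $a$ and $p$ and slightly increases $q$, which gives (9).

Now fix $a$. The inequalities (9) define an open convex subset $\Lambda_a$ of $(0,1)^2$. Every point of it is realized. To see this, take pairs of vectors with the two required Gram matrices in orthogonal planes, add the pairs, and map the sums unitarily to $\psi,\phi$.

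The numbers $(a,p)$ determine $P\psi$ up to $U(Z)$, and $(a,q)$ determine $P\phi$ up to $U(Z)$. Any two points of $\Lambda_a$ are joined by finitely many horizontal and vertical segments within $\Lambda_a$. Consequently, for any fixed regular $P_0$ with amplitude $a$, every other one is equivalent to $gP_0g^\dagger$ for some $g\in U(Z)$.

By regularity, $\xi=\Pi_ZP_0\psi$ and $\xi'=\Pi_ZP_0\phi$ are independent. Their inner product is

$$\langle\xi'|\xi\rangle=a-\frac{a(p+q)-\bar ca^2-cpq}{1-|c|^2}.$$

Since $c\ne0$, we can choose $(p,q)\in\Lambda_a$ so that this is nonzero. The elements $g$ with $gP_0g^\dagger\sim P_0$ form a group containing the stabilizers of $\xi$ and $\xi'$. By the Lemma in the Appendix, this group is all of $U(Z)$. ∎

The bound $d\ge4$ is optimal. For $d=3$ and $w(P)\ne0,1$, exactly one other projection shares $P\psi$ and exactly one shares $P\phi$. The class of $P$ is then countable, whereas a noncommuting $P$ has uncountably many conjugates under $U(Z)$, all with the same weak value.

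## Assignments for a Measurement

The probability of an outcome in a postselected experiment depends on which other outcomes are resolved [2]. We therefore allow $\nu$ to depend on a whole measurement $\mathbf P=(P_1,\dots,P_n)$, a list of orthogonal projections, possibly zero, with sum $1$.

Such an assignment is *consistent* if it is unchanged when a subprojection annihilating $\psi$ or $\phi$ is transferred from one outcome to another. As in (4), this means that it is a function of $(P_i\psi)_i$ and also a function of $(P_i\phi)_i$. One sees this by transferring all the null parts to the last outcome.

The vectors $y_i=P_i\psi$ form an orthogonal decomposition $y$ of $\psi$. Put $p_i=\|y_i\|^2$ and $a_i=\langle\phi|y_i\rangle$. Then

$$\sum_ip_i=1,\qquad\sum_ia_i=c,\qquad\sum_i\frac{|a_i|^2}{p_i}\le1,\tag{10}$$

where $p_i=0$ requires $a_i=0$, and the corresponding term is omitted. The data $(p,a)$ fix the Gram matrix of $\phi,y_1,\dots,y_n$, so they determine $y$ up to $U(Z)$.

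Every solution of (10) occurs when $d\ge n+1$. Indeed, for orthonormal $e_0,\dots,e_n$ and suitable $\kappa$, the vectors

$$\sum_i\sqrt{p_i}\,e_i,\qquad\kappa e_0+\sum_i\frac{\bar a_i}{\sqrt{p_i}}\,e_i$$

are unitarily equivalent to $\psi,\phi$. When equality holds in (10), $\kappa=0$ and $d\ge n$ suffices.

Call $y$ *interior* if all $p_i>0$ and the inequality in (10) is strict. Equivalently, $\phi,y_1,\dots,y_n$ are independent. For fixed $a$, the interior values of $p$ form a convex set $C_a$, open in the hyperplane $\sum p_i=1$. The infimum of the last sum in (10) is $(\sum|a_i|)^2$, so $C_a$ is nonempty exactly when $\sum|a_i|<1$.

**Theorem 3.** *Let $n\ge2$ and $d\ge n+1$. Every continuous consistent assignment on $n$-outcome measurements is a function of $(w(P_1),\dots,w(P_n))$.*

**Proof.** We prove by induction on $n$ that $\nu$ depends only on $a$, allowing also $c=0$. The case $n=2$ is Theorem 1, so let $n\ge3$.

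Two decompositions lie, together with $\phi$, in a subspace of finite dimension at least $n+1$. Assigning its complement to the last outcome reduces the problem to finite $d$. By compactness, $\nu$ is then a continuous function of $y$.

Suppose first that interior decompositions $y,y'$ have the same $a$ and that $y_j=y_j'$ for some $j$. Fix $P_j=P_{y_j}$ and work in $y_j^\perp$, which has dimension at least $n$. The vectors $P_j^\perp\psi$ and $P_j^\perp\phi$ are independent. The induction hypothesis for the remaining outcomes gives

$$\nu(y)=\nu(y').\tag{11}$$

For interior $y$, put $\xi_i=\Pi_Zy_i$. Since $n\ge3$, any two of these vectors are independent. Their sum is zero, so some two are not orthogonal. The set

$$\{g\in U(Z):\ \nu(hgy)=\nu(hy)\text{ for all }h\in U(Z)\}$$

is a group, and by (11) it contains the stabilizer of each $\xi_i$. By the Lemma it equals $U(Z)$. Thus $\nu$ is a function of $(p,a)$ on interior decompositions.

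The pair $(p_j,a_j)$ determines $y_j$ up to $U(Z)$. By (11), $\nu$ is therefore unchanged when $p$ varies in $C_a$ with one coordinate fixed. Every small displacement is the sum of a small one fixing $p_1$ and a small one fixing $p_2$. Hence $\nu$ is locally constant, and so constant, on $C_a$.

Finally, let $y,y'$ be arbitrary with the same $a$. Mix their data with the data of one fixed interior decomposition, giving it weight $\varepsilon$. By convexity, the results are interior data with a common amplitude vector, so their realizations have equal values of $\nu$. Along a sequence $\varepsilon\to0$ these realizations converge. After applying suitable elements of $U(Z)$, their limits are $y$ and $y'$. Continuity gives $\nu(y)=\nu(y')$. ∎

This dimension bound is also optimal. For $2\le d\le n$, consider

$$\nu(\mathbf P)=a_1\cdots a_d\,(P_1\psi,\dots,P_n\psi).$$

Where the prefactor is nonzero, $P_1,\dots,P_d$ have rank one, and either $(P_i\psi)_i$ or $(P_i\phi)_i$ determines $\mathbf P$. So $\nu$ is consistent. It is not a function of $a$, as the mirror image shows for $d=2$ and the action of $U(Z)$ shows for $d\ge3$.

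## Measures with Higher-Order Interference

Additivity is the first of Sorkin's sum rules [12]. A map $\nu:\mathcal P(\mathcal H)\to\mathbb C$ with $\nu(0)=0$ has *order at most $k$* if

$$\sum_{J\subset\{0,\dots,k\}}(-1)^{|J|}\,\nu\Big(\sum_{j\in J}P_j\Big)=0\tag{12}$$

for all mutually orthogonal $P_0,\dots,P_k$. A Gleason theorem is known for decoherence functionals [13], whose diagonals have order at most two. We do not assume that $\nu$ comes from such a functional.

**Theorem 4.** *Let $k\ge1$, and let $\nu$ be complex-valued and consistent, with $\nu(0)=0$. Suppose either that $\nu$ is continuous and $d\ge k+2$, or that $\nu$ is bounded and $d\ge k+3$. Then $\nu$ has order at most $k$ if and only if it is a polynomial of total degree at most $k$ in $w$ and $\bar w$.*

**Proof.** Such polynomials satisfy (12) because $w$ is additive. For the converse, note from (10) that the range of $w$ is the closure of the ellipse

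$$\Omega=\{w:\ |w|+|1-w|<1/|c|\}.$$

This range is already attained in a three-dimensional subspace containing $K$. Write $\Delta_hf(w)=f(w+h)-f(w)$.

In the continuous case, (8) holds, and $f$ is continuous by compactness. We claim that

$$\Delta_{h_1}\cdots\Delta_{h_k}f(w)=\Delta_{h_1}\cdots\Delta_{h_k}f(0)\tag{13}$$

whenever $|w|+\sum|h_j|+|1-w-\sum h_j|<1/|c|$. Take $n=k+2$ and $a=c\,(w,h_1,\dots,h_k,1-w-\sum h_j)$. The last sum in (10) has infimum below one and is unbounded as $p$ varies, so it takes the value one. These weak values therefore occur when $d\ge k+2$, and (12) gives (13).

On each compact subset of $\Omega$, (13) holds for all small $h_j$. Any mollification of $f$ thus has constant $k$th derivatives on a slightly smaller convex domain, and is a polynomial of degree at most $k$ there. The same then holds for the limit $f$.

In the bounded case, Theorem 2 gives a function $f$ on $\Omega$ representing $\nu$ on nonexceptional projections. Since $d\ge k+3$, the same $a$ can be realized by an interior decomposition. Its nonempty proper partial sums lie outside $K$, so every projection in (12) is nonexceptional. Thus (13) holds again.

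It follows that, on a short progression $w+jh$ with $0\le j\le N$, the function $f$ is a polynomial in $j$ of degree at most $k$. For $N$ divisible by $k$, interpolation at $j=0,N/k,\dots,N$ gives

$$|f(w+h)-f(w)|\le C_k\sup|f|/N,$$

with $C_k$ depending only on $k$. We may let $N\to\infty$ as $h\to0$. Hence $f$ is continuous, and it is a polynomial as before.

It remains to treat an exceptional $P$, which we may take to be $P_v$ with $v\in K$. Let $\tilde v\in K$ be a unit vector orthogonal to $v$. Choose orthonormal $x_1,\dots,x_k\perp v$ with $|\langle x_j|\tilde v\rangle|^2=1/(k+1)$, and apply (12) to $P_v,P_{x_1},\dots,P_{x_k}$.

Every partial sum containing some $P_{x_j}$ has $v$ as an eigenvector but not $\tilde v$. It therefore does not commute with $\Pi_K$. So $\nu$ and $f\circ w$ agree on every term other than $P_v$. Both satisfy (12), so they agree on $P_v$ as well. ∎

For $k=1$ and $\nu(1)=1$, the polynomial is (2). This recovers the theorem of [4] without Gleason's theorem for every $d\ge4$, including infinite $d$. For $d=3$, Gleason's theorem is needed only to pass from boundedness to continuity. Boundedness, which [4] inherits from Gleason's theorem, cannot simply be omitted, since any discontinuous additive function of $w$ is a consistent additive measure.

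A product rule removes the remaining coefficients. Let $\nu=f\circ w$ be such a polynomial with $\nu(1)=1$. Suppose that a continuous $\nu_2$, consistent with $\psi\otimes\psi$ and $\phi\otimes\phi$, satisfies $\nu_2(P\otimes P')=\nu(P)\nu(P')$. Theorem 1 gives a function $g$ with $g(ww')=f(w)f(w')$, and setting $w'=1$ shows that $g=f$ on $\Omega$. Comparing coefficients near zero yields

$$f(w)=w^i\,\bar w^{\,j},\qquad1\le i+j\le k.$$

For $k=1$, only the weak value and its conjugate remain. For $k=2$, the only real solution is $|w|^2$, and $\nu(P_i)/\sum_j\nu(P_j)$ is the Aharonov–Bergmann–Lebowitz rule [2].

## Conclusion and Discussions

Under continuity, the weak value is exactly the information that remains about a proposition when the alternatives excluded by either selection are ignored. For $d\ge4$ the same is true without continuity, apart from an explicit exceptional family. The role of additivity in [4] is only to select the functions of degree one.

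Theorem 3 also gives a meaning to the complex distribution $(w(P_i))_i$ that does not require reading it as a probability. It determines every continuous, consistent feature of the measurement, contextual or not.

Two limits should be kept in mind. For nonadditive assignments, (3) is stronger than the statement that impossible outcomes receive the value zero. Also, (3) sees only the supports of the states, so it imposes nothing on states of full rank. Singling out the weak value for such states requires a further principle.

## Appendix

We first prove the group-theoretic fact used in Theorems 2 and 3.

**Lemma.** *Let $\xi,\xi'$ be independent, nonorthogonal vectors in a finite-dimensional complex Hilbert space $Z$. Their stabilizers generate $U(Z)$ as an abstract group.*

**Proof.** Call a nonzero vector $x$ *good* if the generated group contains $e^{i\theta P_x}$ for every real $\theta$. The group permutes the good vectors. All nonzero vectors in $\xi^\perp$ or $\xi'^\perp$ are good.

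If two good vectors are independent and nonorthogonal, then every nonzero vector in their span is good. Indeed, their phase rotations act on the Bloch sphere of that span as rotations about two different axes, and these generate $SO(3)$ [14].

Choose a nonzero $x\in\operatorname{span}\{\xi,\xi'\}$ orthogonal to $\xi'$. By hypothesis, $x$ is neither in $\xi^\perp$ nor orthogonal to $\xi^\perp$. Every vector is uniquely $v+\lambda x$ with $v\in\xi^\perp$, and it is good if $\langle x|v\rangle\ne0$. Thus all vectors outside one hyperplane are good.

A nonzero $y$ in that hyperplane lies in the span of $y\pm\varepsilon y_0$, where $y_0$ is outside it. For small $\varepsilon>0$ these two vectors are good, independent and nonorthogonal. Hence $y$ is good too. The spectral theorem completes the proof. ∎

We finally show that the conclusion of Theorem 1 fails when $S\cap T=\{0\}$ and $S+T=\mathcal H$. Assume $s=\dim S\le\dim T$. Then $\dim T^\perp=s$, and, taking determinants in orthonormal bases of $S$ and $T^\perp$, we can define

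$$\nu(P)=\big|\det(\Pi_T^\perp P|_S)\,\det(\Pi_T^\perp P^\perp|_S)\big|\;P\Pi_S.$$

This is continuous and consistent with $S$. If $0\ne Q\le\Pi_T^\perp$ and $PQ=0$, the first determinant vanishes at $P$ and the second vanishes at $P+Q$. So $\nu$ is consistent with $T$.

The singular value decomposition of $\Pi_T^\perp|_S$ gives orthonormal bases $\psi_j$ of $S$ and $m_j$ of $T^\perp$, and orthonormal vectors $\phi_j\in T$, such that $\psi_j=\sigma_jm_j+c_j\phi_j$ with $\sigma_j>0$. Take $P=\sum_jP_{v_j}$ with generic unit vectors $v_j\in\operatorname{span}\{m_j,\phi_j\}$, where $|\langle\psi_1|v_1\rangle|>|\langle\phi_1|v_1\rangle|>0$. Both determinants are nonzero, so $\nu(P)\psi_1$ is a nonzero multiple of $v_1$. Replacing $v_1$ by its mirror image $v_1'$ preserves $\Pi_TP\Pi_S$, but turns this vector into a multiple of $v_1'$. Hence $\nu$ is not a function of $\Pi_TP\Pi_S$.
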